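\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0mm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\would}{\mathbin{>}}
\newcommand{\nec}{\Box}
\newcommand{\pos}{\Diamond}
\newcommand{\then}{\rightarrow}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\QL}{\mathsf{Q}\Lambda}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\Pow}{\mathcal{P}}

\title{When the Logical Problem of Conditionals is Solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kocurek, Walsh and Weiss showed that the first-order logic of Stalnaker's selection function semantics has no recursive axiomatization, and asked what happens under other constraints on selection. We prove a dichotomy for every semantics obtained by imposing axioms without nested conditionals on functions that choose among the accessible worlds. Either those axioms, added to a minimal quantified base, are already complete for variable domains, or the first-order logic is $\Pi^1_1$-hard. The sentential semantics determines which: completeness holds exactly when it is compact for recursively enumerable sets of bounded depth. We also settle axiomatizability, for both variable and constant domains, under every combination of nine standard constraints.

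\bigskip\noindent\textbf{Keywords.} Axiomatizability; Compactness; Conditionals; Quantifiers; Ramsey theory; Selection functions.
\end{abstract}

\section{The Logical Problem for Other Conditionals}

A theory of conditionals in the style of Stalnaker (1968) has two parts. It says that a conditional is true when its consequent holds at the worlds selected for the proposition its antecedent expresses. And it lays down constraints on the selection. Each list of constraints has its own version of what Stalnaker called the logical problem of conditionals, namely to axiomatize the formulas that the constraints make valid.

For Stalnaker's own list, Kocurek, Walsh and Weiss settled the first-order problem in two steps. They first showed that the system of Stalnaker and Thomason (1970) is incomplete once selection functions are defined on all sets of worlds (Kocurek et al.\ 2026a). This left room for a repair, since some incomplete quantified modal logics become complete when one axiom is added (Cresswell 2001). They then ruled out any repair by interpreting true arithmetic in the logic (Kocurek et al.\ 2026b). The interpretation uses a well-ordering of worlds supplied by two of Stalnaker's constraints, Uniqueness and Uniformity. Their paper closes by asking whether the many logics that result from relaxing the constraints include good axiomatizable ones.

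We answer with a general criterion. Suppose that the selection function at each world is a choice function on the accessible worlds, and constrain it by any set $\Lambda$ of \emph{flat} axioms, that is, sentential formulas with no conditional inside another. The familiar constraints on a single world's selections all have this form. Let $\QL$ be the system that adds $\Lambda$ to the basic laws of choice and the minimal principles for quantifiers. Theorem~\ref{thm:main} says that there are just two possibilities for the variable domain logic.
\begin{enumerate}[label=(\Roman*)]
\item The sentential semantics is compact for recursively enumerable sets of bounded depth, and $\QL$ is complete.
\item It is not, and the first-order logic is $\Pi^1_1$-hard. In particular, true arithmetic reduces to it.
\end{enumerate}
So for a recursive $\Lambda$, the first-order problem is solvable exactly when the obvious system solves it. Incompleteness of that system can never be repaired, and whether it occurs is a question about the sentential language. The unsolvability of Stalnaker's problem turns out to follow from the failure of compactness that van Fraassen (1974) found in his sentential semantics.

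Theorem~\ref{thm:class} then decides all combinations of nine standard constraints. It allows the Limit Assumption to fail and covers constant domains too. Giving up either Uniqueness or Uniformity from Stalnaker's list restores axiomatizability. But weakening the constraints does not always help. Cautious Monotonicity, which is one half of Uniformity, has an unaxiomatizable logic, although Uniformity has an axiomatizable one.

Several ingredients of the proofs come from earlier work. Deriving an effective form of compactness from axiomatizability is the idea behind Lindstr\"om's (1969) second theorem, and Cresswell (1997) codes arithmetic in particular modal logics. Our completeness proof uses finite structures like those of Lewis (1974), and languages that grow from world to world, as in Garson (1984). The step from nonaxiomatizability to $\Pi^1_1$-hardness uses the partition theorem of Graham and Rothschild (1971).\footnote{The closest general results are sentential. Logics with flat axioms are complete (Lewis 1974), and indeed strongly complete (Surendonk 1997), for \emph{neighborhood} frames, which are more general than selection frames. Schr\"oder and Pattinson (2009) give a sufficient condition for strong completeness and apply it to several conditional logics over selection frames. In the first-order case, Friedman, Halpern and Koller (2000) prove completeness for a different semantics, based on plausibility measures.}

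Section~\ref{sec:sem} fixes the semantics. Section~\ref{sec:comp} proves the positive half of the dichotomy and Section~\ref{sec:nonax} the negative half. Section~\ref{sec:std} classifies the standard constraints, and Section~\ref{sec:conc} discusses what remains open.

\section{Selection Function Semantics}\label{sec:sem}

The language $\Lang$ has countably many variables and countably many $n$-place predicates for each $n\geq 0$:
\[
\phi ::= P^n(x_1,\dots,x_n)\mid\neg\phi\mid(\phi\then\phi)\mid(\phi\would\phi)\mid\forall x\phi .
\]
The language $\Lang_E$ adds an existence predicate $E$. We call the $0$-place predicates \emph{letters}, and formulas built from letters without quantifiers \emph{sentential}. The other connectives are defined as usual, with $\bot$ a fixed sentential contradiction. We abbreviate $\neg\phi\would\bot$ by $\nec\phi$ and $\neg(\phi\would\bot)$ by $\pos\phi$. The \emph{depth} of a formula is its greatest number of nested occurrences of $\would$. A formula is \emph{flat} if it is sentential and has depth at most $1$. We write `r.e.'\ for `recursively enumerable', and count a logic as recursively axiomatizable when it is r.e.

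\begin{definition}
A \emph{frame} is a triple $\tup{W,R,f}$, where $W\neq\varnothing$, $R\subseteq W^2$, and $f\colon\Pow(W)\times W\to\Pow(W)$ satisfies $f(P,w)\subseteq R(w)$. A \emph{model} adds a nonempty set $D$, a possibly empty local domain $d(w)\subseteq D$ for each world, and an extension $I(P^n,w)\subseteq D^n$ for each predicate and world. It has \emph{constant domain} if $d(w)=D$ for all $w$.

The set $[\phi]^g$ of worlds where $\phi$ is true under an assignment $g$ of members of $D$ to the variables is given by the usual atomic and Boolean clauses and the following:
\begin{itemize}
\item $w\in[E(x)]^g$ iff $g(x)\in d(w)$;
\item $w\in[\forall x\phi]^g$ iff $w\in[\phi]^{g^x_a}$ for all $a\in d(w)$;
\item $w\in[\phi\would\psi]^g$ iff $f([\phi]^g,w)\subseteq[\psi]^g$.
\end{itemize}
For a class $\C$ of frames, $\Log(\C)$ is the set of $\Lang$-formulas true at all worlds, under all assignments, in all models on frames in $\C$. The set $\Log_E(\C)$ is defined likewise for $\Lang_E$, and $\Log_c(\C)$ for $\Lang$ and constant domain models.
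\end{definition}

This is the semantics of Kocurek et al.\ (2026a,b), except that we count the domains as part of the model. For sentential formulas only the frame and the \emph{valuation} of the letters matter.

\begin{definition}
A \emph{choice frame} is a frame satisfying these conditions for all $P$ and $w$:
\begin{enumerate}
\item $f(P,w)\subseteq P$ \hfill (Success)
\item If $f(P,w)=\varnothing$, then $P\cap R(w)=\varnothing$ \hfill (Limit Assumption, LA)
\item $f(P,w)=f(P\cap R(w),w)$ \hfill (Locality)
\end{enumerate}
For a set $\Lambda$ of flat formulas, $\C_\Lambda$ is the class of choice frames on which $\Lambda$ is valid.
\end{definition}

Locality says that inaccessible worlds do not influence the selection. Given Success, it follows from Uniformity, so Stalnaker's frames are choice frames (see Section~\ref{sec:std}). So are Kripke frames, with $f(P,w)=P\cap R(w)$. The three conditions match three flat axioms:
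\begin{align*}
&p\would p \tag{ID}\\
&(p\would\bot)\then(q\would\neg p) \tag{MOD}\\
&\nec(p\leftrightarrow q)\then((p\would r)\then(q\would r)) \tag{LOC}
\end{align*}
In a choice frame, $\nec\phi$ is true at $w$ iff $\phi$ is true throughout $R(w)$, and the three axioms are valid. We also need a converse.

\begin{lemma}\label{lem:choice}
Suppose that ID, MOD and LOC are true at $w$ under every valuation, and that $R(w)=\bigcup_P f(P,w)$. Then Success, LA and Locality hold at $w$.
\end{lemma}

\begin{proof}
ID gives Success and MOD gives LA. Let $[p]=P$ and $[q]=P\cap R(w)$. The set where $p$ and $q$ differ is disjoint from $R(w)$, so nothing is selected from it. Hence $\nec(p\leftrightarrow q)$ is true at $w$, and LOC, applied in both directions, gives Locality.
\end{proof}

\begin{definition}
The axioms of $\QL$ are the $\Lang_E$-instances of tautologies, of ID, MOD and LOC, and of members of $\Lambda$, together with
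\[
\forall x\phi\then(E(y)\then\phi[y/x]). \tag{UI}
\]
Its rules are modus ponens and the following:
\begin{enumerate}[leftmargin=5em]
\item[(RCEA)] From $\phi\leftrightarrow\psi$ infer $(\phi\would\chi)\leftrightarrow(\psi\would\chi)$.
\item[(RCK)] From $\bigwedge_{i<n}\psi_i\then\chi$ infer $\bigwedge_{i<n}(\phi\would\psi_i)\then(\phi\would\chi)$, for $n\geq0$.
\item[(UG)] From $\psi\then(E(y)\then\phi[y/x])$ infer $\psi\then\forall x\phi$, if $y$ is not free in the conclusion.
\end{enumerate}
In UI and UG, $y$ must be free for $x$ in $\phi$. We identify $\QL$ with its set of theorems.
\end{definition}

The axioms are valid on $\C_\Lambda$ and the rules preserve validity, so $\QL\subseteq\Log_E(\C_\Lambda)$. Replacement of provable equivalents and renaming of bound variables are derivable in the usual way. The reverse inclusion will depend on the following property.

\begin{definition}
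A set of sentential formulas is \emph{satisfiable in $\C$} if its members are jointly true at some world of some model on a frame in $\C$. It is \emph{finitely satisfiable} if each finite subset is satisfiable. The class $\C$ is \emph{effectively compact} if every r.e.\ set of sentential formulas of bounded depth that is finitely satisfiable in $\C$ is satisfiable in $\C$.
\end{definition}

\section{Completeness}\label{sec:comp}

Fix a set $\Lambda$ of flat formulas and a $\QL$-consistent formula $\phi_0$ of depth $n$. We will describe a model of $\phi_0$ by an r.e.\ set $\Sigma(\phi_0)$ of sentential formulas of bounded depth. Consistency will make this set finitely satisfiable, and any model of the whole set will give a first-order model of $\phi_0$ on the same frame.

After renaming, no variable is both free and bound in $\phi_0$. Let $C_0$ be its set of free variables. Let $C_1,C_2,\dots$ be disjoint, infinite, uniformly recursive sets of variables not occurring in $\phi_0$. Put $K_k=C_0\cup\dots\cup C_k$ and $K=\bigcup_kK_k$. Let $\Lang_k$ consist of the $\Lang_E$-formulas whose free variables lie in $K_k$ and whose bound variables lie outside $K$.

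A \emph{$k$-instance} is a formula obtained from a subformula of $\phi_0$ by substituting members of $K_k$ for its free variables outside $C_0$. For each $k\geq1$, list effectively the universal $k$-instances $\forall x_0\chi_0,\forall x_1\chi_1,\dots$. Choose effectively distinct $c_i\in C_k$ such that $c_i$ does not occur in $\chi_0,\dots,\chi_i$. Let $H_k$ consist of the formulas
\[
\neg\forall x_i\chi_i\then(E(c_i)\wedge\neg\chi_i[c_i/x_i])
\qquad\text{and}\qquad
\forall x_i\chi_i\then(E(c)\then\chi_i[c/x_i])\quad(c\in K_k).
\]

\begin{lemma}\label{lem:henkin}
Every consistent $\delta\in\Lang_{k-1}$ belongs to a maximal consistent subset of $\Lang_k$ that includes $H_k$.
\end{lemma}

\begin{proof}
Formulas of the second kind are axioms. Add those of the first kind to $\delta$ in order. Suppose that consistency is first lost at step $i$, and let $\psi$ be the conjunction of what came before. Then $\psi\then\neg\forall x_i\chi_i$ and $\psi\then(E(c_i)\then\chi_i[c_i/x_i])$ are theorems. Since $c_i$ is new, UG gives $\psi\then\forall x_i\chi_i$, so $\psi$ was already inconsistent. Thus consistency is never lost, and Lindenbaum's lemma applies.
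\end{proof}

Assign distinct letters effectively to the atomic and the universal formulas. Extend this assignment to a translation $\psi\mapsto\psi^\flat$ that commutes with $\neg$, $\then$ and $\would$. Take further letters $\ell_1,\dots,\ell_{n+1}$, which will record the set $H_k$ in use at a world. The set $\Sigma(\phi_0)$ consists of:
\begin{enumerate}[label=(S\arabic*)]
\item $\phi_0^\flat$;
\item $\nec^j\eta$ for $j\leq n$, where $\eta$ says that exactly one of $\ell_1,\dots,\ell_{n+1}$ is true;
\item $\nec^j(\ell_k\then\nec(\ell_k\vee\dots\vee\ell_{n+1}))$ for $j<n$ and $1\leq k\leq n+1$;
\item $\nec^j(\ell_k\then\psi^\flat)$ for $j\leq n$, $1\leq k\leq n+1$ and $\psi\in H_k$.
\end{enumerate}
This set is r.e., and its members have depth at most $2n$.

\begin{lemma}\label{lem:decode}
If $\Sigma(\phi_0)$ is satisfiable on a choice frame, then so is $\phi_0$.
\end{lemma}

\begin{proof}
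Let $\Sigma(\phi_0)$ be true at $w$, and let $W_j$ be the set of worlds reachable from $w$ by exactly $j$ steps of $R$. By (S2), each $v\in W_0\cup\dots\cup W_n$ makes just one letter $\ell_{k(v)}$ true. Define a model on the same frame by
\begin{align*}
D&=K,\\
d(v)&=\{c\in K_{k(v)}\mid E(c)^\flat\text{ is true at }v\},\\
I(P,v)&=\{\vec c\mid P(\vec c\,)^\flat\text{ is true at }v\},
\end{align*}
with $d(v)=\varnothing$ where $k(v)$ is undefined. Let $g$ assign each member of $K$ to itself.

We claim that if $v\in W_j$, and $\psi$ is a $k(v)$-instance of depth at most $n-j$, then $v\in[\psi]^g$ in the new model iff $v\in[\psi^\flat]$ in the old one. The proof is by induction on the number of logical symbols in $\psi$. The atomic and Boolean cases are immediate.

By (S4), $(\forall x\chi)^\flat$ is true at $v$ iff $\chi[c/x]^\flat$ is true at $v$ for every $c\in d(v)$. Each such $\chi[c/x]$ is a $k(v)$-instance, so the universal case follows.

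If $\psi$ is $\alpha\would\beta$, then $j<n$. Each $u\in R(v)$ lies in $W_{j+1}$ and has $k(u)\geq k(v)$ by (S3). So the induction hypothesis applies to $\alpha$ and $\beta$ throughout $R(v)$. By Locality, $f([\alpha]^g,v)=f([\alpha^\flat],v)$. This subset of $R(v)$ is included in $[\beta]^g$ iff it is included in $[\beta^\flat]$. That proves the claim, and (S1) now gives $w\in[\phi_0]^g$.
\end{proof}

\begin{lemma}\label{lem:finsat}
$\Sigma(\phi_0)$ is finitely satisfiable in $\C_\Lambda$.
\end{lemma}

\begin{proof}
Fix a finite $\Sigma'\subseteq\Sigma(\phi_0)$. Let $\Phi$ be a finite set that contains $\phi_0$ and every $\psi$ used in an (S4)-formula of $\Sigma'$, and that is closed under taking the components of negations, material conditionals and conditionals.

We build a tree $T$. A node $t$ of height $k\geq1$ carries a maximal consistent $\Delta_t\subseteq\Lang_k$ that includes $H_k$. The root has height $1$ and its set contains $\phi_0$. Given $t$ of height $k$, let $\delta_0,\dots,\delta_m$ be the consistent conjunctions formed by choosing $\psi$ or $\neg\psi$ for each $\psi\in\Phi\cap\Lang_k$, numbered so that $\delta_0\in\Delta_t$. Put $t_0=t$. Using Lemma~\ref{lem:henkin}, give $t$ children $t_1,\dots,t_m$ with $\delta_i\in\Delta_{t_i}$. For $X\subseteq T$, define
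\[
\delta_X=\bigvee\{\delta_i\mid t_i\in X\},\qquad
f(X,t)=\{t_i\mid(\delta_X\would\neg\delta_i)\notin\Delta_t\},\qquad
R(t)=\bigcup_Xf(X,t).
\]
The $\delta_i$ are provably exclusive and exhaustive. So $X\mapsto\delta_X$ preserves Boolean operations up to provable equivalence, and $t\in X$ iff $\delta_X\in\Delta_t$. Moreover, $f(X,t)\subseteq Y$ iff $(\delta_X\would\neg\delta_i)\in\Delta_t$ for all $t_i\notin Y$. By RCK,
\[
f(X,t)\subseteq Y\quad\text{iff}\quad(\delta_X\would\delta_Y)\in\Delta_t. \tag{$\dagger$}
\]
It follows that, under any valuation, a flat formula $\lambda(p_1,\dots,p_r)$ is true at $t$ iff $\lambda(\delta_{[p_1]},\dots,\delta_{[p_r]})\in\Delta_t$. Hence ID, MOD, LOC and $\Lambda$ are valid on $\tup{T,R,f}$. By Lemma~\ref{lem:choice}, this frame is in $\C_\Lambda$.

For atomic or universal $\psi$, make the letter $\psi^\flat$ true at $t$ iff $\psi\in\Delta_t$. Make $\ell_k$ true at just the nodes of height $k$. We claim that, for $t$ of height $k$ and $\psi\in\Phi\cap\Lang_k$, the formula $\psi^\flat$ is true at $t$ iff $\psi\in\Delta_t$. The only nontrivial step in the induction on $\psi$ is for $\alpha\would\beta$. Each $t_i$ has height $k$ or $k+1$, so the induction hypothesis says that $t_i\in[\alpha^\flat]$ iff $\alpha\in\Delta_{t_i}$. This holds iff $\alpha$ was chosen in forming $\delta_i$. Thus $\delta_{[\alpha^\flat]}$ is provably equivalent to $\alpha$, and likewise for $\beta$. Now apply $(\dagger)$.

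A step of $R$ either preserves height or raises it by $1$. So (S2) and (S3) hold at the root. The claim gives (S1) and the (S4)-formulas in $\Sigma'$.
\end{proof}

\begin{corollary}\label{cor:complete}
If $\C_\Lambda$ is effectively compact, then $\QL=\Log_E(\C_\Lambda)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:finsat} and~\ref{lem:decode}, every consistent formula is satisfiable in $\C_\Lambda$.
\end{proof}

\section{Nonaxiomatizability}\label{sec:nonax}

We now turn a failure of effective compactness into a definition of the natural numbers. The first step is to make the failure uniform enough for one first-order formula to describe it.

\begin{definition}
A nonempty r.e.\ set of sentential formulas is \emph{schematic} if there are finitely many formulas $\lambda_1,\dots,\lambda_t$ such that each member results from some $\lambda_j$ by substituting letters for letters.
\end{definition}

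\begin{lemma}\label{lem:schematic}
If a class $\C$ of choice frames is not effectively compact, then some schematic set is finitely satisfiable but not satisfiable in $\C$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a counterexample to effective compactness, with depth bounded by $n$. Take a letter $q_\alpha$ for each sentential $\alpha$. Let $\Sigma^*$ contain $q_\sigma$ for each $\sigma\in\Sigma$ and, for all $\alpha,\beta$ and $j\leq n$,
\[
\nec^j(q_{\neg\alpha}\leftrightarrow\neg q_\alpha),\qquad
\nec^j(q_{\alpha\then\beta}\leftrightarrow(q_\alpha\then q_\beta)),\qquad
\nec^j(q_{\alpha\would\beta}\leftrightarrow(q_\alpha\would q_\beta)).
\]
This set is schematic. Interpreting $q_\alpha$ as $[\alpha]$ shows that it is finitely satisfiable. Suppose it were true at $w$, and give each letter $p$ the value $[q_p]$. By induction, using Locality for conditionals, $\alpha$ would agree with $q_\alpha$ at worlds $j$ steps from $w$ whenever $\alpha$ has depth at most $n-j$. So $\Sigma$ would be true at $w$.
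\end{proof}

The next lemma holds for arbitrary classes of frames.

\begin{lemma}\label{lem:transfer}
Let $\sigma_0,\sigma_1,\dots$ recursively enumerate a schematic set $\Sigma$ that is not satisfiable in $\C$. Let $L$ be any set with $\Log(\C)\subseteq L\subseteq\Log_c(\C')$.
\begin{enumerate}[label=(\alph*)]
\item If $\Sigma$ is finitely satisfiable in $\C'$, then $L$ is not r.e.
\item Suppose that some model on a frame in $\C'$ has worlds $w,w_0,w_1,\dots$ such that, for each $m$, $f(\{w_m\},w)=\{w_m\}$ and $\sigma_0,\dots,\sigma_m$ are true at $w_m$. Then $L$ is $\Pi^1_1$-hard.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\RA$ be the conjunction of the axioms of Robinson arithmetic, rewritten in $\Lang$. Identity becomes a predicate $\approx$ and the arithmetical operations become predicates for their graphs. We add conjuncts saying that $\approx$ is a congruence and that the graphs are total and functional modulo $\approx$. If $\RA$ is true at $u$, then $d(u)/{\approx}$ is a model of Robinson arithmetic. We use two textbook facts about such models. Every recursive relation is represented by a formula that is correct on standard arguments in all of them. And $a\leq b$ whenever $a$ is standard and $b$ is not.

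List the letters as $p_0,p_1,\dots$. We may suppose that the formulas $\lambda_j$ all have $r$ argument places. Let $S_j(z,\vec x)$ represent the relation $\sigma_m=\lambda_j(p_{i_1},\dots,p_{i_r})$ between $m$ and $i_1,\dots,i_r$. With new monadic predicates $F$ and $G$, define
\begin{align*}
\mathrm{Sat}(y)&\ :=\ \bigwedge_j\forall z\forall\vec x\,\big(z\leq y\wedge S_j(z,\vec x)\then\lambda_j(F(x_1),\dots,F(x_r))\big),\\
\mathrm{Sat}'(y)&\ :=\ \bigwedge_j\forall z\forall\vec x\,\big(z\leq y\wedge S_j(z,\vec x)\then(G(y)\would\lambda_j(F(x_1),\dots,F(x_r)))\big).
\end{align*}
Suppose that $\RA$ is true at $u$ in a model on a frame in $\C$, and that $b\in d(u)$ is nonstandard. For each $i$, choose $a_i\in d(u)$ representing $i$, and give $p_i$ the value $[F(a_i)]$. If $\mathrm{Sat}(b)$ were true at $u$, this valuation would make $\Sigma$ true at $u$. If $\pos G(b)\wedge\mathrm{Sat}'(b)$ were true at $u$, it would make $\Sigma$ true at each world of the nonempty set $f([G(b)],u)$. So both formulas are false at $u$.

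In the other direction, any sentential model has a \emph{standard expansion}. It has constant domain $\omega$, interprets arithmetic correctly at every world, and has $[F(i)]=[p_i]$.

(a) Let $\mathrm{Halt}_e(y)$ represent, uniformly in $e$, the property that machine $e$ halts within $y$ steps. Put
\[
\theta_e:=\RA\wedge\exists y(\mathrm{Halt}_e(y)\wedge\mathrm{Sat}(y)).
\]
If machine $e$ never halts, a witness for $y$ must be nonstandard, so $\neg\theta_e\in\Log(\C)$. If it halts within $m$ steps, $\theta_e$ is satisfied in the standard expansion of a model of $\sigma_0,\dots,\sigma_m$, so $\neg\theta_e\notin\Log_c(\C')$. Thus $\neg\theta_e\in L$ iff machine $e$ never halts.

(b) Put $\theta:=\RA\wedge\forall y(\pos G(y)\wedge\mathrm{Sat}'(y))$. Over $\C$, it can be true only where the arithmetic is standard. It is true at $w$ in the standard expansion of the given model, with $[G(m)]=\{w_m\}$. Now let $\forall X\alpha$ be a $\Pi^1_1$ sentence, with $\alpha$ arithmetical. Treat $X$ as a new predicate, and let $\gamma$ say that it respects $\approx$. If $\forall X\alpha$ is true, then $(\theta\wedge\gamma)\then\alpha$ is in $\Log(\C)$. If it is false, interpreting $X$ as a counterexample shows that this formula is not in $\Log_c(\C')$.
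\end{proof}

Part (a) already gives nonaxiomatizability. Part (b) needs a frame for $\Lambda$ in which some world has infinitely many accessible worlds. We cannot obtain one by compactness, since compactness is what has failed, so we use Ramsey theory.

\begin{definition}
A \emph{local structure} is a set $S$ with a distinguished point $o$ and a function $s\colon\Pow(S)\to\Pow(S)$. A valuation on $S$ gives every flat formula a truth value at $o$, with $s$ serving as the selection function. The structure is \emph{admissible} if ID, MOD, LOC and $\Lambda$ are true under all valuations, and $s(\{i\})=\{i\}$ for all $i\neq o$. Its \emph{image} under a surjection $h\colon S\to S'$ has the point $h(o)$ and the function $X\mapsto h[s(h^{-1}X)]$.
\end{definition}

A world $w$ of a frame in $\C_\Lambda$ gives an admissible structure on $R(w)\cup\{w\}$. A flat formula has the same value in an image under $V$ as in the original structure under $p\mapsto h^{-1}V(p)$. Also, in an admissible structure, ID and MOD ensure that a nonempty subset is selected from each fiber not containing $o$. So images of admissible structures are admissible. An image of an image is the image under the composite map.

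\begin{lemma}\label{lem:ramsey}
If there is no finite bound on the size of $R(w)$ in frames of $\C_\Lambda$, then there is an admissible structure on $\omega$ with distinguished point $0$.
\end{lemma}

\begin{proof}
Identify $N$ with $\{0,\dots,N-1\}$, and let $0$ be the distinguished point throughout. By taking images, there is an admissible structure on every $N\geq1$. Call a surjection $h$ from $N$ or $\omega$ onto $k$ \emph{rigid} if $\min h^{-1}(0)<\dots<\min h^{-1}(k-1)$. Rigid surjections fix $0$ and are closed under composition. We use this form of the theorem of Graham and Rothschild (1971):
\begin{quote}
For all $1\leq k\leq m$ and $c\geq 1$, there is an $N$ such that, for any coloring of the rigid surjections $N\to k$ with $c$ colors, there is a rigid $h\colon N\to m$ for which all maps $h'\circ h$, with $h'\colon m\to k$ rigid, have the same color.
\end{quote}

Call a structure on $m$ \emph{homogeneous} if, for each $k\leq m$, all its rigid images on $k$ coincide. There are admissible homogeneous structures on every $m\geq1$. To obtain one, start with a sufficiently large admissible structure and apply the theorem once for each $k\leq m$. Each time, color a surjection by the image it produces, and pass to the image under $h$. Once the rigid images on $k$ coincide, they continue to do so after later steps.

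Rigid images of homogeneous structures are homogeneous, and each $m$ carries only finitely many structures. So K\"onig's lemma gives admissible structures $s_1,s_2,\dots$ on $1,2,\dots$ such that $s_k$ is the image of $s_m$ under \emph{every} rigid surjection $m\to k$.

For $X,Z\subseteq\omega$, choose a rigid $h\colon\omega\to k$ for which $X$ and $Z$ are unions of fibers. Say that $X$ \emph{hits} $Z$ if $s_k(h[X])\cap h[Z]\neq\varnothing$. This does not depend on $h$. For any two choices have a common refinement $h^*\colon\omega\to m$, each is of the form $h'\circ h^*$ with $h'$ rigid, and the image of $s_m$ under $h'$ is the corresponding $s_k$. It follows that $X$ hits $Z\cup Z'$ iff it hits $Z$ or $Z'$, and that $X$ hits no set disjoint from it. Put
\[
s(X)=\{i\mid X\text{ hits }\{i\}\}.
\]

We claim that $X$ hits $Z$ iff $s(X)\cap Z\neq\varnothing$. The direction from right to left is clear. Suppose that $X$ hits $Z$. We may assume $\varnothing\neq Z\subseteq X$. Let $z_0=\min Z$. If $X$ hits $\{z_0\}$, we are done. Otherwise it hits $Z'=Z\setminus\{z_0\}$. Let $z_1=\min Z'$, and compare the partitions
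\[
Z',\quad X\setminus Z',\quad \omega\setminus X
\qquad\text{and}\qquad
\{z_1\},\quad X\setminus\{z_1\},\quad \omega\setminus X,
\]
omitting the last block if it is empty. Since $\min X\leq z_0<z_1$, corresponding blocks have the same least element. The two associated rigid surjections therefore give them the same number. Hence $X$ hits $\{z_1\}$, as required.

By the claim, the image of $s$ under any rigid $h\colon\omega\to k$ is $s_k$. Every valuation of finitely many letters on $\omega$ is pulled back along such an $h$, so $s$ validates ID, MOD, LOC and $\Lambda$. Finally, $s(\{i\})=\{i\}$ for $i>0$, because $s_2(\{1\})=\{1\}$.
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:main}
Let $\Lambda$ be any set of flat formulas.
\begin{enumerate}[label=(\Roman*)]
\item If $\C_\Lambda$ is effectively compact, then $\QL=\Log_E(\C_\Lambda)$.
\item Otherwise, $\Log(\C_\Lambda)$, $\Log_c(\C_\Lambda)$ and every set between them are $\Pi^1_1$-hard.
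\end{enumerate}
\end{theorem}

\begin{proof}
Part (I) is Corollary~\ref{cor:complete}. Suppose that $\C_\Lambda$ is not effectively compact.

Then there is no finite bound $b$ on the sets $R(w)$. If there were, Locality would let us present each frame by $R$ and the relation $u\in f(\{v_1,\dots,v_b\},w)$, for $v_1,\dots,v_b\in R(w)$. Quantification over subsets of $R(w)\cup\{w\}$ would be first-order. Hence membership in $\C_\Lambda$ would be defined by a first-order theory, and the truth of each sentential formula by a first-order formula. Classical compactness would then make $\C_\Lambda$ effectively compact.

So Lemma~\ref{lem:ramsey} gives an admissible $s$ on $\omega$. Let $\sigma_0,\sigma_1,\dots$ enumerate the set supplied by Lemma~\ref{lem:schematic}. Take models on disjoint frames $\tup{W_m,R_m,f_m}\in\C_\Lambda$, with $\sigma_0,\dots,\sigma_m$ true at $w_m\in W_m$. Form their union, putting $f(X,v)=f_m(X\cap W_m,v)$ for $v\in W_m$. Add a new world $w$, identify the sequence $w,w_0,w_1,\dots$ with $0,1,2,\dots$, and put
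\[
f(X,w)=s(X\cap\omega),\qquad R(w)=\bigcup_Xf(X,w).
\]
Truth at the old worlds is unchanged. By admissibility and Lemma~\ref{lem:choice}, the frame is in $\C_\Lambda$, and $f(\{w_m\},w)=\{w_m\}$. Apply Lemma~\ref{lem:transfer}(b) with $\C=\C'=\C_\Lambda$.
\end{proof}

\begin{corollary}\label{cor:tfae}
For an r.e.\ set $\Lambda$ of flat formulas, the following are equivalent:
\begin{enumerate}
\item $\C_\Lambda$ is effectively compact.
\item $\QL$ is complete for $\C_\Lambda$.
\item $\Log(\C_\Lambda)$ is recursively axiomatizable.
\item $\Log(\C_\Lambda)$ is arithmetical.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (I) takes us from 1 to 2. Since $\QL$ is r.e.\ and $\Log(\C_\Lambda)=\Log_E(\C_\Lambda)\cap\Lang$, 2 implies 3, which implies 4. Part (II) takes us from 4 to 1.
\end{proof}

\section{The Standard Constraints}\label{sec:std}

We now decide axiomatizability for the usual constraints. In this section we assume only Success, so that LA and Locality are optional. We suppress the world $w$ in $f(P,w)$ and $R(w)$. The seven further options are these conditions, for all $Q\subseteq P\subseteq W$:
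\begin{enumerate}
\item If $w\in P$, then $w\in f(P)$ \hfill (Weak Centering)
\item If $w\in P$, then $f(P)=\{w\}$ \hfill (Strong Centering)
\item $|f(P)|\leq1$ \hfill (Uniqueness, U)
\item If $f(P)\subseteq Q$, then $f(P)\subseteq f(Q)$ \hfill (Cut)
\item If $f(P)\subseteq Q$, then $f(Q)\subseteq f(P)$ \hfill (Cautious Monotonicity, CM)
\item $f(P)\cap Q\subseteq f(Q)$ \hfill (Or)
\item If $f(P)\cap Q\neq\varnothing$, then $f(Q)\subseteq f(P)$ \hfill (Rational Monotonicity, RM)
\end{enumerate}
Given Success, each is defined by familiar flat axioms:
\[
\begin{array}{ll}
\text{Weak Centering} & (p\would q)\then(p\then q)\\
\text{Strong Centering} & \text{the preceding axiom and }(p\wedge q)\then(p\would q)\\
\text{U} & (p\would q)\vee(p\would\neg q)\\
\text{Cut} & ((p\would q)\wedge((p\wedge q)\would r))\then(p\would r)\\
\text{CM} & ((p\would q)\wedge(p\would r))\then((p\wedge q)\would r)\\
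\text{Or} & ((p\would r)\wedge(q\would r))\then((p\vee q)\would r)\\
\text{RM} & (\neg(p\would\neg q)\wedge(p\would r))\then((p\wedge q)\would r)
\end{array}
\]
Stalnaker's \emph{Uniformity} says that $f(X)=f(Y)$ whenever $f(X)\subseteq Y$ and $f(Y)\subseteq X$. Comparing both values with $f(X\cap Y)$ shows that it is equivalent to Cut together with CM. The \emph{Stalnakerian} frames are those satisfying Success, Weak Centering, LA, Uniformity and Uniqueness.

\begin{remark}\label{rem:easy}
The following facts are immediate from the definitions.
\begin{enumerate}[label=(\roman*)]
\item Or implies Cut. Given U, Cut implies both Or and RM.
\item Given LA or CM, if $Q\subseteq P$ and $f(Q)\neq\varnothing$, then $f(P)\neq\varnothing$.
\item If $w\in R$, we may \emph{center} $f$ by resetting $f(P)$ to $\{w\}$ whenever $w\in P$. This secures both centering conditions and preserves each of the others.
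\end{enumerate}
\end{remark}

\begin{definition}
For a set $\Gamma$ of the nine optional constraints, $\K_\Gamma$ is the class of frames satisfying Success and $\Gamma$. Let $\Gamma^\circ$ be $\Gamma$ without Locality and the two centering conditions. We call $\Gamma$ \emph{tame} if $\Gamma^\circ$ is a subset of $\{\mathrm{U},\mathrm{Cut},\mathrm{Or},\mathrm{RM}\}$ or is one of
\[
\{\mathrm{LA}\},\quad\{\mathrm{LA},\mathrm{U}\},\quad\{\mathrm{LA},\mathrm{Cut}\},\quad\{\mathrm{Cut},\mathrm{CM}\},\quad\{\mathrm{LA},\mathrm{Cut},\mathrm{CM}\}.
\]
\end{definition}

Under tame constraints, a selection function on some of the propositions can always be extended to all of them.\footnote{Extending selection functions in this way is an established technique in sentential conditional logic. See Segerberg (1989) for general and full frames, and Dufty and de Groot (2025) for a systematic use of such extensions in the intuitionistic setting.}

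\begin{lemma}\label{lem:extend}
Let $\Gamma$ be tame, let $w\in W$, and let $\A$ be a field of subsets of $W$ with $R\in\A$. Suppose that $s\colon\A\to\Pow(R)$ satisfies Success and $\Gamma$ for arguments in $\A$. Then $s$ extends to an $f\colon\Pow(W)\to\Pow(R)$ satisfying Success and $\Gamma$.
\end{lemma}

\begin{proof}
If $\Gamma$ contains a centering condition, then $w\in R$. Otherwise $w$ plays no role. To secure Locality, solve the problem with $R$ in place of $W$ and put $f(X)=f(X\cap R)$. This preserves the other constraints. To secure Strong Centering, solve the problem without it and center the result. So we need only consider $\Gamma^\circ$ and Weak Centering. Below, $A$ and $B$ range over $\A$, and Success is evident in each case.

\emph{Case 1: $\Gamma^\circ\subseteq\{\mathrm{U},\mathrm{Cut},\mathrm{Or},\mathrm{RM}\}$ contains Or, or both U and Cut.} Then $s$ satisfies Or. Put
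\[
f(X)=X\cap\bigcup\{s(A)\mid A\supseteq X\}.
\]
This extends $s$ and satisfies Or, hence Cut. It inherits Weak Centering through $A=W$. If $\Gamma$ contains U or RM, then $s$ satisfies RM. In that case, let $A,B\supseteq X$, with $s(A)$ meeting $X$. Or and RM give $s(B)\cap X\subseteq s(A\cap B)\subseteq s(A)$. So $f(X)=s(A)\cap X$ for every $A\supseteq X$ such that $s(A)$ meets $X$. It follows that $f$ satisfies RM, and that it satisfies U if $s$ does.

\emph{Case 2: $\Gamma^\circ\subseteq\{\mathrm{U},\mathrm{RM}\}$.} For $X\notin\A$, put $f(X)=X\cap\bigcap\{s(A)\mid A\supseteq X\}$. This preserves U and Weak Centering. Suppose that $s$ satisfies RM. If $Y\subseteq A$ meets $s(A)$, then $f(Y)\subseteq s(A)$, by RM when $Y\in\A$ and by definition otherwise. This is RM for $f$ when the larger set is in $\A$. For a larger set $X\notin\A$, apply it to every $A\supseteq X$.

\emph{Case 3: $\Gamma^\circ=\{\mathrm{Cut},\mathrm{RM}\}$.} We have:
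\[
\text{if } s(B)\subseteq A \text{ and } s(A)\cap B\neq\varnothing,\text{ then } s(B)\subseteq s(A\cap B)\subseteq s(A). \tag{$*$}
\]
Say that $A$ \emph{covers} $X$ if $\varnothing\neq s(A)\subseteq X\subseteq A$. By $(*)$, all covers of $X$ have the same value under $s$. Let $f(X)$ be that value, or $\varnothing$ if $X$ has no cover. By Cut, $f$ extends $s$. If $A$ covers $X$ and $s(A)\subseteq Y\subseteq X$, then $A$ covers $Y$, which gives Cut. If $A$ covers $X$, $B$ covers $Y\subseteq X$, and $s(A)$ meets $Y$, then $s(B)\subseteq s(A)$ by $(*)$, which gives RM.

If Weak Centering is required, we change $f$ on the sets containing $w$. Call $Z$ \emph{stable} if $Z\subseteq s(A)$ for every $A\supseteq Z$. Unions of stable sets are stable, and $\{w\}$ is stable. For $X\ni w$, let $f(X)$ be the largest stable subset of $X$. If $w\in B$, then $s(B)$ is stable by $(*)$, so $f$ still extends $s$. Cut and RM are clear for $Y\subseteq X$ with $w\in Y$. If $w\in X\setminus Y$, Cut is vacuous. For RM, suppose that $Y$ meets $f(X)$ and is covered by $B$. Any $A\supseteq f(X)\cup s(B)$ has $f(X)\subseteq s(A)$, so $s(A)$ meets $B$, and $s(B)\subseteq s(A)$ by $(*)$. Thus $f(X)\cup s(B)$ is stable, and $f(Y)=s(B)\subseteq f(X)$.

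\emph{Case 4: $\Gamma^\circ$ is $\{\mathrm{Cut}\}$ or $\{\mathrm{LA},\mathrm{Cut}\}$.} Put
\[
f(X)=\begin{cases}\bigcup\{s(A)\mid s(A)\subseteq X\subseteq A\}&\text{if }X\cap R\in\A,\\ X\cap R&\text{otherwise.}\end{cases}
\]
By Cut, this extends $s$. In the first clause, $A=(X\cap R)\cup(W\setminus R)$ contributes to the union, so LA and Weak Centering are preserved. Suppose $f(X)\subseteq Y\subseteq X$. If $Y\cap R\notin\A$, then $f(X)\subseteq Y\cap R=f(Y)$. If $Y\cap R\in\A$, then also $X\cap R\in\A$, since otherwise $f(X)\subseteq Y$ would give $X\cap R=Y\cap R$. Every $A$ contributing to $f(X)$ then contributes to $f(Y)$.

\emph{Case 5: $\Gamma^\circ$ is $\{\mathrm{Cut},\mathrm{CM}\}$ or $\{\mathrm{LA},\mathrm{Cut},\mathrm{CM}\}$.} Put $f(X)=s(A)$ if $s(A)\subseteq X\cap R\subseteq A$, and $f(X)=X\cap R$ if there is no such $A$. This is well defined by Uniformity. It extends $s$ and preserves LA and Weak Centering. Suppose $f(X)\subseteq Y\subseteq X$. If some $A$ serves for $X$, it serves for $Y$. If none does, then $Y\cap R=X\cap R$. Either way, $f(Y)=f(X)$.

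\emph{Case 6: $\Gamma^\circ$ is $\{\mathrm{LA}\}$ or $\{\mathrm{LA},\mathrm{U}\}$.} For $X\notin\A$, select one member of $X\cap R$ if there is one, and let it be $w$ when possible. Otherwise select nothing.
\end{proof}

In all the remaining cases, compactness fails for one of three schematic sets. The first is a version of the known counterexample for Stalnaker's semantics (van Fraassen 1974; Veltman 1985).

\begin{lemma}\label{lem:wild}
If $\Gamma$ is not tame, then some schematic set is finitely satisfiable but not satisfiable in $\K_\Gamma$.
\end{lemma}

\begin{proof}
Since $\Gamma$ contains LA or CM, Remark~\ref{rem:easy}(ii) applies. To show finite satisfiability, we will give a valuation on a finite set $S$ and a function $s$ that selects a nonempty subset from each nonempty subset of $S$. To turn these into a model, add a world $w$ where all letters are false and from which every world is accessible. Its selection function is the result of centering $X\mapsto s(X\cap S)$. For $v\in S$, put $R(v)=\{v\}$ and $f(X,v)=X\cap\{v\}$. This frame satisfies LA, Locality, both centering conditions, and whichever other constraints $s$ satisfies.

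\emph{Case 1: $\Gamma$ contains Or or U.} Let
\[
\Sigma_1=\{\pos p_i,\ (p_i\vee p_{i+1})\would\neg p_i\mid i<\omega\}.
\]
Suppose that it is true at a world, and put $X=\bigcup_i[p_i]$. Then $f(X)$ has a member $v$, which lies in some $[p_i]$. Let $Y=[p_i\vee p_{i+1}]$, so that $f(Y)\neq\varnothing$. If Or holds, then $v\in f(Y)$, and Or does hold if $\Gamma$ contains U and Cut. Otherwise, since $\Gamma$ is not tame, it contains U and one of CM and RM. Then $f(Y)\subseteq f(X)=\{v\}$, so again $v\in f(Y)$. This contradicts $(p_i\vee p_{i+1})\would\neg p_i$.

To satisfy the formulas with $i\leq m$, take $S=\{u_0,\dots,u_{m+1}\}$ and $[p_i]=\{u_i\}$, and select the member with the largest index. All nine constraints hold.

\emph{Case 2: $\Gamma$ contains RM, but neither Or nor U.} Let
\[
\Sigma_2=\{\pos(r\wedge p_0)\}\cup\{(r\vee q_i)\would\neg p_i,\ \neg((r\vee q_i)\would\neg(r\wedge p_{i+1}))\mid i<\omega\}.
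\]
Suppose that it is true at a world, and put $X=\bigcup_i[r\wedge p_i]$. Then $f(X)\neq\varnothing$. For each $i$, the set $X$ is included in $[r\vee q_i]$ and meets $f([r\vee q_i])$. By RM, $f(X)\subseteq[\neg p_i]$ for every $i$. This contradicts Success.

To satisfy the formulas with $i\leq m$, we use a top cycle rule from social choice theory (see Bordes 1976). Take $S=\{u_0,\dots,u_{m+1},v_0,\dots,v_m\}$, with $[p_i]=\{u_i\}$, $[q_i]=\{v_i\}$ and $[r]=\{u_0,\dots,u_{m+1}\}$. Let $u_j$ \emph{beat} $u_k$ when $j>k$, let $v_i$ beat $u_k$ when $i\geq k$, and let there be no other cases of beating. A nonempty $Z\subseteq X$ is \emph{dominant in $X$} if each member of $Z$ beats each member of $X\setminus Z$. Beating is asymmetric, so the dominant subsets of a nonempty $X$ form a chain containing $X$. Let $s(X)$ be the least.

If $Y\subseteq X$ meets $s(X)$, then $s(X)\cap Y$ is dominant in $Y$. This gives RM and CM. If $s(X)\subseteq Y\subseteq X$, then $s(Y)$ is dominant in $Y$ and included in $s(X)$, so it is dominant in $X$. This gives Cut. Finally,
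\[
s([r\vee q_i])=\{v_i\}\cup\{u_j\mid j>i\},
\]
since this set is dominant, nothing beats $v_i$, and $v_i$ beats none of these $u_j$. So the required formulas are true.

\emph{Case 3: $\Gamma$ contains none of Or, U and RM.} Then $\Gamma^\circ$ is $\{\mathrm{CM}\}$ or $\{\mathrm{LA},\mathrm{CM}\}$. For a further letter $e$, write $\alpha_i$ for $p_i\vee e$ and $\beta_i$ for $q_i\vee e$. Let $\Sigma_3$ consist of $\pos e$ and, for all $i$ and $j$,
\[
\alpha_i\would\alpha_j,\quad\alpha_{i+1}\would\beta_i,\quad\alpha_i\would r,\qquad
\beta_i\would\beta_j,\quad\beta_{i+1}\would\alpha_i,\quad\beta_i\would\neg r.
\]
Suppose that it is true at a world. Put $X=\bigcap_i[\alpha_i]$ and $Y=\bigcap_i[\beta_i]$. Since $f([\alpha_i])\subseteq X\subseteq[\alpha_i]$, CM gives $f(X)\subseteq f([\alpha_i])$ for every $i$. Hence $f(X)\subseteq Y\cap[r]$. By CM again, $f(X\cap Y)\subseteq f(X)\subseteq[r]$. Symmetrically, $f(X\cap Y)\subseteq[\neg r]$. So $f(X\cap Y)=\varnothing$. As $[e]\subseteq X\cap Y$, this contradicts $\pos e$.

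To satisfy the formulas with all indices at most $m$, take $S=\{u_0,\dots,u_m,v_0,\dots,v_m,z\}$. Let $U_i=\{u_j\mid j\geq i\}$ and $V_i=\{v_j\mid j\geq i\}$. Put
\[
[e]=\{z\},\qquad[r]=U_0,\qquad[p_i]=U_0\cup V_{i+1},\qquad[q_i]=V_0\cup U_{i+1}.
\]
If $U_i\subseteq X\subseteq[\alpha_i]$ for some $i\leq m$, let $s(X)=U_i$ for the largest such $i$. If $V_j\subseteq X\subseteq[\beta_j]$ for some $j\leq m$, let $s(X)=V_j$ for the largest such $j$. Otherwise let $s(X)=X$. The first two clauses cannot both apply, since $U_i\subseteq[\beta_j]$ requires $i>j$ and $V_j\subseteq[\alpha_i]$ requires $j>i$.

If the first clause gives $s(X)=U_i$ and $U_i\subseteq Y\subseteq X$, then $i$ also qualifies for $Y$, so $s(Y)\subseteq U_i$. The second clause is symmetric and the third is trivial. So CM holds. Also $s([\alpha_i])=U_i$ and $s([\beta_i])=V_i$, which makes the required formulas true.
\end{proof}

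\begin{theorem}[Classification]\label{thm:class}
If $\Gamma$ is tame, then $\Log(\K_\Gamma)$ and $\Log_c(\K_\Gamma)$ are recursively axiomatizable. Otherwise both are $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
Let $\Gamma$ be tame. Consider a classical language with sorts for worlds, individuals and sets of worlds. It has relations for membership, $R$, $d$ and $v\in f(P,w)$, and each predicate of $\Lang$ receives an extra argument for a world. The truth clauses translate $\Lang$ into this language. Let $T$ be the recursive theory consisting of extensionality, the comprehension schema for sets of worlds, and statements of Success, of $\Gamma$, and of $f(P,w)\subseteq R(w)$.

Every model on a frame in $\K_\Gamma$ gives a model of $T$. Conversely, in a model of $T$ the sets form a field $\A$ that contains each $R(w)$. Extend the selection function at each world by Lemma~\ref{lem:extend}. The result is a model on a frame in $\K_\Gamma$. By induction on $\phi$, the set $[\phi]^g$ in this model is the member of $\A$ defined by the translation of $\phi$. So $\phi\in\Log(\K_\Gamma)$ iff $T$ proves the universal closure of its translation, which is an r.e.\ condition. For $\Log_c$, add an axiom saying that the domain is constant.

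If $\Gamma$ is not tame, take the set from Lemma~\ref{lem:wild}, and join models of its finite initial segments as in the proof of Theorem~\ref{thm:main}. At the new world, use $s(X)=\{\min X\}$ for nonempty $X$, which satisfies all nine constraints. The old worlds still satisfy $\Gamma$, so Lemma~\ref{lem:transfer}(b) applies.
\end{proof}

With Corollary~\ref{cor:tfae}, the positive half gives explicit systems.

\begin{corollary}\label{cor:explicit}
Let $\Gamma$ be tame and contain LA and Locality, and let $\Lambda$ consist of the axioms listed above for its other members. Then $\QL$ is sound and complete for $\K_\Gamma$. In particular, this holds for Stalnaker's semantics without Uniqueness, and for his semantics with Uniformity weakened to Locality.
\end{corollary}

The negative argument also applies to classes that are not defined by any of our constraints.

\begin{corollary}\label{cor:nogo}
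Let $L$ be an r.e.\ set of $\Lang$-formulas that contains ID and the axioms for CM and Or, and is valid in all constant domain models on finite Stalnakerian frames. Then $L$ is not the logic of any class of frames, even if frames are allowed to specify their domains.
\end{corollary}

\begin{proof}
The frames in such a class would satisfy Success, CM and Or, so $L$ would include $\Log(\K_{\{\mathrm{CM},\mathrm{Or}\}})$. The set $\Sigma_1$ is unsatisfiable in $\K_{\{\mathrm{CM},\mathrm{Or}\}}$ and finitely satisfiable in finite Stalnakerian frames. This contradicts Lemma~\ref{lem:transfer}(a).
\end{proof}

\section{Conclusion}\label{sec:conc}

For choice functions constrained by a recursive set of flat axioms, the first-order logical problem of conditionals has only one candidate solution, the system $\QL$. It succeeds when the sentential semantics is effectively compact. When it fails, the missing validities are at least as complex as $\Pi^1_1$ truth. A recursive counterexample to compactness of bounded depth may look like a curiosity about infinite sets of premises, but quantifiers allow a single formula to exploit it.

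The classification shows what a theorist who wants axioms can keep. One can keep Conditional Excluded Middle and the Limit Assumption while giving up Uniformity, a position close to the one Bacon (2015) adopts for reasons concerning probability. One can keep Uniformity and the Limit Assumption, and so reason cumulatively in the sense of Kraus, Lehmann and Magidor (1990). Or one can keep Uniqueness, Or and Rational Monotonicity, at the price of selecting nothing for some possible antecedents. But Corollary~\ref{cor:nogo} rules out every axiomatizable selection semantics that validates the basic logic of Burgess (1981) and admits the finite Stalnakerian models. The difficulty therefore extends to the selection function versions of Lewis's (1973) logics $\mathsf{V}$, $\mathsf{VW}$ and $\mathsf{VC}$.

Three questions remain. The positive half of Theorem~\ref{thm:main} uses variable domains, and for constant domains we have positive results only under the standard constraints. Is there a general criterion for constant domains? Can effective compactness differ from ordinary compactness when $\Lambda$ is finite? And is there an algorithm that decides, given a finite $\Lambda$, on which side of the dichotomy it falls?

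\section*{References}

\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=0pt}
\item Bacon, A. (2015). Stalnaker's thesis in context. \emph{Review of Symbolic Logic} 8, 131--163.
\item Bordes, G. (1976). Consistency, rationality and collective choice. \emph{Review of Economic Studies} 43, 451--457.
\item Burgess, J. P. (1981). Quick completeness proofs for some logics of conditionals. \emph{Notre Dame Journal of Formal Logic} 22, 76--84.
\item Cresswell, M. J. (1997). Some incompletable modal predicate logics. \emph{Logique et Analyse} 160, 321--334.
\item Cresswell, M. J. (2001). How to complete some modal predicate logics. In \emph{Advances in Modal Logic}, vol.~2. CSLI.
\item Dufty, B. and J. de Groot (2025). Filling in the semantics for intuitionistic conditional logic. arXiv:2508.11972.
\item Friedman, N., J. Y. Halpern and D. Koller (2000). First-order conditional logic for default reasoning revisited. \emph{ACM Transactions on Computational Logic} 1, 175--207.
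\item Garson, J. W. (1984). Quantification in modal logic. In \emph{Handbook of Philosophical Logic}, vol.~2. Reidel.
\item Graham, R. L. and B. L. Rothschild (1971). Ramsey's theorem for $n$-parameter sets. \emph{Transactions of the American Mathematical Society} 159, 257--292.
\item Kocurek, A. W., J. Walsh and Y. Weiss (2026a). Incompleteness in quantified conditional logic. arXiv:2602.04073.
\item Kocurek, A. W., J. Walsh and Y. Weiss (2026b). Stalnaker's logical problem of conditionals is unsolvable. arXiv:2608.07387.
\item Kraus, S., D. Lehmann and M. Magidor (1990). Nonmonotonic reasoning, preferential models and cumulative logics. \emph{Artificial Intelligence} 44, 167--207.
\item Lewis, D. (1973). \emph{Counterfactuals}. Blackwell.
\item Lewis, D. (1974). Intensional logics without iterative axioms. \emph{Journal of Philosophical Logic} 3, 457--466.
\item Lindstr\"om, P. (1969). On extensions of elementary logic. \emph{Theoria} 35, 1--11.
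\item Schr\"oder, L. and D. Pattinson (2009). Strong completeness of coalgebraic modal logics. In \emph{Proceedings of STACS 2009}, 673--684.
\item Segerberg, K. (1989). Notes on conditional logic. \emph{Studia Logica} 48, 157--168.
\item Stalnaker, R. C. (1968). A theory of conditionals. In \emph{Studies in Logical Theory}, 98--112. Blackwell.
\item Stalnaker, R. C. and R. H. Thomason (1970). A semantic analysis of conditional logic. \emph{Theoria} 36, 23--42.
\item Surendonk, T. J. (1997). Canonicity for intensional logics without iterative axioms. \emph{Journal of Philosophical Logic} 26, 391--409.
\item van Fraassen, B. C. (1974). Hidden variables in conditional logic. \emph{Theoria} 40, 176--190.
\item Veltman, F. (1985). \emph{Logics for Conditionals}. PhD thesis, University of Amsterdam.
\end{list}

\end{document}
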